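\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\st}[1]{\textup{#1}}
\newcommand{\STAT}{\mathrm{STAT}}
\newcommand{\SiS}{\textup{Simion-Schmidt}}
\newcommand{\B}[1]{\textbf{#1}}
\newcommand{\lst}[4]{\par\medskip\noindent\begin{minipage}{\textwidth}\normalfont
  \footnotesize $(#1)$ \textbf{#2}, $#3$\\[2pt]\setlength{\tabcolsep}{3pt}%
  \begin{tabular}{lllllllllll}#4\end{tabular}\end{minipage}\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Two binary words and nine bijections]
      {Two binary words and nine bijections between\\
       321- and 132-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For each of nine classical bijections between $321$- and $132$-avoiding
  permutations, Claesson and Kitaev found a maximal independent list of
  statistics that it respects. We give a simpler proof of their theorem. Two
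  binary words record the positions and the values of the left-to-right
  minima. The Simion-Schmidt bijection keeps both words, Reifegerste's reverses
  and complements both, and West's keeps the second. Seven of the nine lists
  can then be read, almost entirely, from one table. The other two follow from
  short arguments about matched steps of Dyck paths.

  We also prove, without a computer, that the lists are independent and
  maximal, and we correct two of their entries.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Why should one bijection between two classes of permutations respect eleven
statistics, a second nine, and a third seven? These numbers come from the
classification by Claesson and Kitaev~\cite{CK}, where the statistics are
checked one after another. We shall see that they are $1+4+4+2$, $1+4+4$ and
$1+4+2$, where each $4$ comes from a binary word that the bijection either
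keeps or alters in a very simple way.

The classification starts from the statistics
\begin{center}
  asc, des, exc, ldr, rdr, lir, rir, zeil, comp, lmax, lmin, rmax, rmin,\\
  head, last, peak, valley, lds, lis, rank, cyc, fix, slmax,
\end{center}
which are defined in Section~\ref{sec:stat}. Reverse ($r$), complement ($c$)
and inverse ($i$) generate the eight \emph{trivial bijections}. A dot denotes
composition, so that $\st{ldr.i}(\pi)=\st{ldr}(\pi^{-1})$. The set $\STAT$
consists of the compositions $s$ of the above statistics with trivial
bijections, together with $\st{n-}s=n-s$ and $\st{m-}s=n+1-s$. Here $n\geq1$ is
the length of the permutation.

Let $\sym(\tau)$ be the set of permutations that \emph{avoid} $\tau$, that is,
have no subword ordered like $\tau$. When a bijection $\psi$ is understood,
$s\simeq t$ means that $s(\pi)=t(\psi(\pi))$ for every $\pi$ in its domain.
Linear dependence is always taken modulo the functions $1$ and $n$. This
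convention is implicit in~\cite{CK}: without it one could add
$\st{n-fix}\simeq\st{n-fix}$ to the last list below.

The following is the main theorem of~\cite{CK} (Theorem~1 there; we always
refer to the arXiv version).

\begin{theorem}\label{main}
  For each bijection below, every column is a pair $s\simeq t$, with $s$ on
  top. The statistics in each row are linearly independent. Each list is
  maximal: adding any other pair $s\simeq t$ with $s,t\in\STAT$ creates a
  linear dependence.

\lst{11}{Knuth-Richards}{\sym(132)\to\sym(123)}{
 valley.i&valley&lmin&ldr.i&head.i&comp.r&rank&ldr&lir.i&lir&lmax$^\dagger$\\
 valley&valley.i&lmin&ldr&head&comp.r&rank&ldr.i&slmax.c&slmax.i.r&head.i.r}
\lst{11}{Simion-Schmidt}{\sym(123)\to\sym(132)}{
 valley&valley.i&lmin&ldr&head&comp.r&rank&ldr.i&slmax.c&slmax.i.r&head.i.r\\
 valley&valley.i&lmin&ldr&head&comp.r&rank&ldr.i&lir&lir.i&rmin}
\lst{11}{Krattenthaler}{\sym(123)\to\sym(132)}{
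 peak.i&peak&rmax&zeil&last.i.r&comp.r&rank.r.c&rdr&slmax.r.i&slmax.r&last\\
 valley&valley.i&lmin&ldr&head&comp.r&rank&ldr.i&lir&lir.i&rmin}
\lst{11}{Mansour-Deng-Du}{\sym(321)\to\sym(231)}{
 valley&peak.i&rmin&rir&last&comp&rank.r&lir.i&slmax.c.r&slmax.i&head.i\\
 valley&peak.i&rmin&rir&last&comp&rank.r&lir.i&rdr&ldr.i&lmin}
\lst{9}{Knuth-Rotem}{\sym(321)\to\sym(132)}{
 valley.i&peak&exc.i$^\dagger$&slmax&head&slmax.r.c.i&rir.i&lir&last.i\\
 valley.i&valley&des&rdr&ldr.i&zeil&lmax&rmin&m-ldr}
\lst{9}{Reifegerste}{\sym(321)\to\sym(132)}{
 valley&peak.i&exc&slmax.i&head.i&slmax.r.c&rir&lir.i&last\\
 valley&valley.i&des&zeil&ldr&rdr&rmin&lmax&m-ldr.i}
\lst{7}{West}{\sym(123)\to\sym(132)}{
 valley.i&exc.r&slmax.i.r&slmax.c&ldr&ldr.i&head\\
 valley.i&asc&lir.i&comp&rmax&ldr.i&head}
\lst{5}{Knuth}{\sym(321)\to\sym(132)}{
 exc&fix&lir.i&lir&lis\\
 exc&fix&rmin&lmax&n-rank}
\lst{1}{Elizalde-Deutsch}{\sym(321)\to\sym(132)}{fix\\ fix}
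\end{theorem}

The entries marked $\dagger$ are printed in~\cite{CK} as rmax and exc. These
are misprints. Knuth-Richards sends $123$ to $132$, and
$\st{rmax}(123)=1\neq3=\st{head.i.r}(132)$. Knuth-Rotem sends $231$ to $213$,
and $\st{exc}(231)=2\neq1=\st{des}(213)$.

As in~\cite{CK}, the nine lists are reduced to five by relations among the
bijections, which we also prove anew.

\begin{theorem}\label{relations}
  We have
  \begin{align*}
    \textup{Krattenthaler}&=\SiS\circ i\circ r\circ c,\\
    \textup{Knuth-Richards}&=\SiS^{-1}\circ i,\\
    \textup{Mansour-Deng-Du}&=r\circ\SiS\circ r,\\
    \textup{Knuth-Rotem}&=i\circ\textup{Reifegerste}\circ i.
  \end{align*}
\end{theorem}

The proof in~\cite{CK} treats the $27$ pairs of Simion-Schmidt, Reifegerste and
West essentially one at a time, and those of West by induction. Here $23$ of
them come from a single table (Lemma~\ref{dictionary}), and the other four take
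a few lines. The last relation of Theorem~\ref{relations}, proved in~\cite{CK}
by an induction with four cases, becomes a comparison of two formulas. The
pairs that~\cite{CK} quotes from \cite{ED,EP,Re} are proved here. So are
independence and maximality, which~\cite{CK} states without a written proof.
Apart from the definitions of the bijections, we quote only Schensted's
theorem.

Several ingredients are due to others. Lemma~\ref{fill} goes back to Simion and
Schmidt~\cite{SS}, and Claesson and Kitaev already compare bijections through
left-to-right minima. Coding a permutation by the positions and values of such
letters is found in Reifegerste~\cite{Re} and Callan~\cite{Ca}.
Formula~\eqref{eq:reif} is Reifegerste's, and the description of the zigzag map
by double steps is equivalent to a result of Callan. The count of active sites
is West's~\cite{W}. Our treatment of Knuth's bijection condenses that of
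Elizalde and Pak~\cite{EP}, from whom we take the ideas of reading letters as
matched steps and of pairing letters by bumping. Section~\ref{sec:ED} is the
argument of Elizalde and Deutsch~\cite{ED}.

Section~\ref{sec:stat} introduces the two words and Section~\ref{sec:bij}
recalls the bijections. Theorem~\ref{relations} is proved in
Section~\ref{sec:rel}, the pairs of Theorem~\ref{main} in
Section~\ref{sec:pairs}, and independence and maximality in
Section~\ref{sec:max}.

\section{Permutation statistics}\label{sec:stat}

For $\pi=\pi_1\dots\pi_n$ the statistics are as follows.
\begin{itemize}
\item asc, des, peak and valley count the $t$ with $\pi_t<\pi_{t+1}$, with
  $\pi_t>\pi_{t+1}$, with $\pi_{t-1}<\pi_t>\pi_{t+1}$ and with
  $\pi_{t-1}>\pi_t<\pi_{t+1}$.
\item exc counts \emph{excedances} ($\pi_t>t$), fix counts fixed points, and
  cyc counts cycles.
\item lmin, lmax, rmin and rmax count left-to-right and right-to-left minima
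  and maxima.
\item lir, ldr, rir and rdr are the lengths of the leftmost and rightmost
  increasing and decreasing runs, and $\st{zeil}=\st{rdr.i}$.
\item lis and lds are the greatest lengths of an increasing and of a decreasing
  subword. Also, $\st{head}=\pi_1$ and $\st{last}=\pi_n$.
\item comp counts the $t\geq1$ with $\{\pi_1,\dots,\pi_t\}=\{1,\dots,t\}$.
\item rank is the largest $t\geq0$ with $\pi_1,\dots,\pi_t>t$, and slmax is the
  largest $t$ with $\pi_1,\dots,\pi_t\leq\pi_1$.
\end{itemize}
We use the rules $r\circ c=c\circ r$ and $i\circ r=c\circ i$ without comment.

The \emph{profile} of $\pi$ is the sequence $m_t=\min(\pi_1,\dots,\pi_t)$. It
is weakly decreasing and satisfies $1\leq m_t\leq n+1-t$. Knowing it is the
same as knowing the positions and values of the left-to-right minima.

\begin{lemma}\label{fill}
  Every weakly decreasing sequence with $1\leq m_t\leq n+1-t$ is the profile of
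  exactly one $123$-avoiding and exactly one $132$-avoiding permutation. Going
  from left to right, write $m_t$ if $t=1$ or $m_t<m_{t-1}$. Otherwise write
  the largest, respectively the smallest, unused letter exceeding $m_t$.
\end{lemma}

\begin{proof}
  All permutations with this profile arise by allowing any unused letter
  exceeding $m_t$ in the second case. There always is one, since
  $n+1-m_t\geq t$. A letter stands in the middle of an occurrence of $123$
  (of $132$) exactly when it was written in the second case and a larger
  (smaller) letter was allowed.
\end{proof}

\begin{lemma}\label{321}
  Let $\pi$ avoid $321$. Then $\pi_t\leq t$ if and only if $\pi_t$ is a
  right-to-left minimum, and $\pi_t\geq t$ if and only if $\pi_t$ is a
  left-to-right maximum.
\end{lemma}

\begin{proof}
  A right-to-left minimum follows all smaller letters, so $\pi_t\leq t$. Any
  other letter exceeds some later letter and hence, since $\pi$ avoids $321$,
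  all earlier ones. So $\pi_t>t$. For the second claim apply $r\circ c$.
\end{proof}

Define the binary word $x(\pi)=x_2\dots x_n$ by setting $x_t=1$ when $\pi_t$ is
a left-to-right minimum. Put $y(\pi)=x(\pi^{-1})$, so that $y_t=1$ when the
\emph{letter} $t$ is a left-to-right minimum. For a binary word, let $V$ be the
number of factors $10$, and let $N-1$ be the number of ones. For
$b\in\{0,1\}$, let $A_b-1$ and $Z_b-1$ be the lengths of the longest prefix and
the longest suffix consisting of $b$'s.

\begin{lemma}\label{dictionary}
  These numbers are the following statistics of $\rho\in\sym(123)$,
  $\pi\in\sym(321)$ and $\sigma\in\sym(132)$.
  \begin{center}\normalfont\small
  \begin{tabular}{c|ll|ll|ll}
     &$x(\rho)$&$y(\rho)$&$x(\pi^r)$&$y(\pi^r)$&$x(\sigma)$&$y(\sigma)$\\\hline
    $N$  &lmin    &lmin     &n-exc    &n-exc  &lmin  &lmin\\
    $V$  &valley  &valley.i &valley   &peak.i &valley&valley.i\\
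    $A_1$&ldr     &ldr.i    &rir      &lir.i  &ldr   &ldr.i\\
    $A_0$&slmax.c &slmax.i.r&slmax.r.c&slmax.i&lir   &lir.i\\
    $Z_0$&head.i.r&m-head   &head.i   &m-last &rmin  &lmax\\
    $Z_1$&        &         &         &       &rdr   &zeil
  \end{tabular}
  \end{center}
  Moreover, on $\sym(132)$,
  \begin{equation}\label{eq:132}
  \begin{gathered}
    \st{lmin}=\st{des}+1=\st{des.i}+1=\st{lds},\qquad
    \st{lir}=\st{slmax.c},\\
    \st{rmin}=\st{rir}=\st{head.i.r},\qquad
    \st{lmax}=\st{m-head},\qquad \st{rmax}=\st{comp.r}.
  \end{gathered}
  \end{equation}
\end{lemma}

\begin{proof}
  For every permutation, the numbers $N,A_1,A_0,Z_0$ of $x$ are lmin, ldr,
  slmax.c and head.i.r, by definition. A factor $10$ of $x$ gives a valley.
  Conversely, a valley with a smaller letter to its left would produce both a
  $123$ and a $132$. So $V=\st{valley}$ on both classes.

  In $\sigma$ the lower letter of a descent is a left-to-right minimum, so
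  $x(\sigma)$ simply marks the descents. Hence $N=\st{des}+1$,
  $A_0=\st{lir}$, $Z_0=\st{rir}$ and $Z_1=\st{rdr}$. The last increasing run
  begins with $1$, so $\st{rir}=\st{rmin}$. Since $\sigma$ has lmin increasing
  runs, $\st{lds}=\st{lmin}$. The letters up to a given one exceed all later
  letters exactly when that one is a right-to-left maximum, again because
  $\sigma$ avoids $132$. So $\st{rmax}=\st{comp.r}$.

  The remaining entries and identities follow by composing with $i$ and $r$,
  using $\st{rmin}(\pi)=n-\st{exc}(\pi)$ from Lemma~\ref{321}.
\end{proof}

We write Dyck paths as words in $u$ and $d$, and call the $j$-th up-step $u_j$
and the $t$-th down-step $d_t$. Steps are \emph{matched} like parentheses. The
\emph{reflection} $\overline P$ of a word $P$ is obtained by reversing it and
exchanging $u$ and $d$. Let $D(\pi)$ be the Dyck path in which $d_t$ is
preceded by exactly $n+1-m_t$ up-steps. Its peaks $u_jd_t$ correspond to the
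left-to-right minima $\pi_t=n+1-j$, and therefore
\begin{equation}\label{eq:reflect}
  D(\pi^{-1})=\overline{D(\pi)}.
\end{equation}

\section{Bijections in the literature}\label{sec:bij}

We recall the bijections as they are defined in~\cite[Section~3]{CK},
transcribed into the notation above. Several use the \emph{standard bijection}
$f$ from $\sym(132)$ to Dyck paths~\cite{Kn}. It sends the empty permutation to
the empty path, and $\sigma_Ln\sigma_R$ to $uf(\sigma_L)df(\sigma_R)$.

\begin{lemma}\label{standard}
  If $u_j$ is matched with $d_t$ in $f(\sigma)$, then $\sigma_t=n+1-j$. If
  these are the $a$-th and $b$-th of all $2n$ steps, then
  $2(\sigma_t-t)=2n+1-a-b$. Moreover, $f(\sigma)=D(\sigma)$.
\end{lemma}

\begin{proof}
  The first claim follows by induction, since $u_1$ is matched at the position
  of $n$ and the letters of $\sigma_L$ exceed those of $\sigma_R$. If the pair
  encloses $k$ up-steps, then $a=j+(t-1-k)$ and $b=t+(j+k)$, which gives the
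  second. The last up-step before $d_t$ is matched with one of
  $d_1,\dots,d_t$, which gives the third.
\end{proof}

\subsection{Knuth's bijection, 1973}
Read $\pi\in\sym(321)$ from left to right while keeping an increasing row of
letters. A new letter is appended if it exceeds the whole row. Otherwise it
replaces, or \emph{bumps}, the smallest larger entry. Let $q$ and $p$ be the
words of length $n$ in $u$ and $d$ whose $d$'s mark, respectively, the
positions of the bumping letters and the values of the bumped letters. (These
sets are the second rows of the two Robinson-Schensted tableaux.) The image of
$\pi$ is $f^{-1}(q\overline p)$; see \cite{EP,Kn}.

\subsection{Knuth-Rotem's bijection, 1975}
For $\pi\in\sym(321)$, let $b_t$ be the last of $\pi_1,\dots,\pi_t$ that is not
a left-to-right maximum, or $0$ if there is none. In Rotem's path~\cite{Ro} the
step $d_t$ is preceded by $n-b_{n+1-t}$ up-steps. The image of $\pi$ is
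obtained from this path by $f^{-1}$, so it has profile $m_t=b_{n+1-t}+1$.

\subsection{Simion-Schmidt's bijection, 1985}
The algorithm of~\cite{SS} keeps the left-to-right minima of
$\rho\in\sym(123)$ and fills the other positions by the second rule of
Lemma~\ref{fill}. The image is thus the $132$-avoiding permutation with the
same profile. By~\eqref{eq:reflect}, this map commutes with $i$.

\subsection{Knuth-Richards' bijection, 1988}
Richards~\cite{Ri} turns a Dyck path into a permutation by placing the letters
$t=1,\dots,n$ in turn. If $u_jd_t$ is a peak, $t$ goes to position $n+1-j$.
Otherwise it goes to the rightmost empty position. Knuth-Richards is $f$
followed by this map.

\subsection{West's bijection, 1995}
Let $\pi|_k$ be the subword of $\pi$ formed by $1,\dots,k$. A site of $\pi|_k$
(a gap or an end) is \emph{active} if inserting $k+1$ there does not create the
forbidden pattern. West~\cite{W} pairs $\rho\in\sym(123)$ with
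$\sigma\in\sym(132)$ when $\rho|_k$ and $\sigma|_k$ have equally many active
sites for every $k$.

\subsection{Krattenthaler's bijection, 2001}
Read $\rho\in\sym(123)$ from right to left. At each letter write as many
up-steps as the running maximum increases (starting from $0$), and then one
down-step. Reflect the result and apply $f^{-1}$; see~\cite{Kr}.

\subsection{Reifegerste's bijection, 2002}
For each excedance $e$ of $\pi\in\sym(321)$, mark the square in row $e$ and
column $n+1-\pi_e$ of an $n\times n$ array. Shade the squares that have no mark
weakly to their south-east. Then, row by row, put a dot in the leftmost shaded
square of an unused column. The dots form the image~\cite{Re}.

The excedance letters increase, by Lemma~\ref{321}. So the shading of row $t$
starts in column $n+2-\pi_e$, where $e$ is the first excedance with $e\geq t$,
or in column $1$ if there is none. By Lemma~\ref{fill} these columns are the
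profile of the image. Its left-to-right minima therefore have
\begin{equation}\label{eq:reif}
  \text{positions }\{1\}\cup\{e+1:\pi_e>e\},\qquad
  \text{values }\{1\}\cup\{n+2-\pi_e:\pi_e>e\}.
\end{equation}

\subsection{Elizalde-Deutsch's bijection, 2003}
Read the steps of a Dyck path $P$ in the order $1,2n,2,2n-1,\dots$. Write $u$
if the partner of the step is still unread, and $d$ otherwise. This gives a
path $\Psi(P)$. For $\pi\in\sym(321)$, let $L(\pi)$ be the path in which $d_t$
is preceded by $\max(\pi^{-1}_1,\dots,\pi^{-1}_t)$ up-steps. The image of $\pi$
is the $\sigma$ with $\Psi(\overline{f(\sigma)})=L(\pi)$; see~\cite{ED}.

\subsection{Mansour-Deng-Du's bijection, 2006}
A \emph{block} $[h,t]$ is a product $s_hs_{h-1}\dots s_t$ of adjacent
transpositions. Blocks are applied to $12\dots n$ in order of increasing $h$,
so $[h,t]$ moves the letter $h+1$ leftwards to position $t$. In~\cite{MDD} the
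region under a Dyck path $P$ is cut into labelled strips in two ways, and a
strip with labels $t,\dots,h$ gives the block $[h,t]$. In terms of steps, the
two ways are these.

\emph{Zigzag strips.} If $P$ contains $uu$, write $P=P_1\,uu\,P_2\,d\,(ud)^k$.
Here the displayed $uu=u_tu_{t+1}$ is the last one in $P$, and the displayed
$d=d_{h+1}$ is the next return to the axis. The strip along this part of $P$
gives the block $[h,t]$. Deleting it leaves $P_1\,u\,P_2\,ud\,(ud)^k$, and we
repeat. The blocks produce a $321$-avoiding permutation.

\emph{Trapezoidal strips.} A matched pair that encloses the down-steps
$d_t,\dots,d_h$, with $t\leq h$, bounds a horizontal strip, which gives the
block $[h,t]$. These blocks produce a $231$-avoiding permutation.

The bijection sends the first of these permutations to the second.

\section{Proof of Theorem~\ref{relations}}\label{sec:rel}

By Lemma~\ref{fill}, it is enough in each case to compare paths $D$ or
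left-to-right minima.

\subsection{Simion-Schmidt versus Krattenthaler}
Before reflection, Krattenthaler's path is $D(r(c(\rho)))$. After reflection it
is $D(i(r(c(\rho))))$, by~\eqref{eq:reflect}. Now use $f=D$.

\subsection{Simion-Schmidt versus Knuth-Richards}
Exchanging positions and letters turns Richards' rule into the first rule of
Lemma~\ref{fill}. Hence Knuth-Richards is $i\circ\SiS^{-1}$, and the two
factors commute.

\subsection{Simion-Schmidt versus Mansour-Deng-Du}
We show that, in both permutations built from $P$, the right-to-left minima
have positions $j$ and values $t$, where $u_jd_t$ runs over the peaks of $P$.

The word $P_2$ begins and ends with $d$. So deleting a zigzag strip destroys
the last $uu$ and the last $dd$, and leaves the other such factors and their
indices unchanged. Thus the blocks are $[h_1,t_1],[h_2,t_2],\dots$, where
$t_1<t_2<\cdots$ index the up-steps outside peaks and $h_1+1<h_2+1<\cdots$
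index the down-steps outside peaks. The letter $h_k+1$ is moved to position
$t_k$ and stays there. The right-to-left minima are the letters that no block
moves leftwards, which proves the claim for the first permutation.

Now order the letters $1,\dots,n$ by the places of the partners of
$d_1,\dots,d_n$. Among $1,\dots,h$, the letters that follow $h+1$ in this order
are those whose down-steps are enclosed by the pair ending at $d_{h+1}$. So the
trapezoidal blocks build this order, one letter at a time. In the second
permutation, then, position $j$ holds $t$ when $u_j$ is matched with $d_t$. If
$u_jd_t$ is a peak, all later letters exceed $t$. If not, the next letter is
smaller than $t$.

\subsection{Reifegerste versus Knuth-Rotem}
By Lemma~\ref{321}, the letters of $\pi$ that are not left-to-right maxima are
the $\pi_e<e$, and they increase. So the profile $m_t=b_{n+1-t}+1$ gives
left-to-right minima with
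\[
  \text{positions }\{1\}\cup\{n+2-e:\pi_e<e\},\qquad
  \text{values }\{1\}\cup\{\pi_e+1:\pi_e<e\}.
\]
This is~\eqref{eq:reif} for $\pi^{-1}$, with positions and values
exchanged.\qed

\section{Proof of Theorem~\ref{main}: the pairs}\label{sec:pairs}

Suppose $s\simeq t$ under $\psi$. Then $t\simeq s$ under $\psi^{-1}$, and
$s.g\simeq t.h$ under $h^{-1}\circ\psi\circ g$ for trivial bijections $g$ and
$h$. By Theorem~\ref{relations}, these rules turn the Simion-Schmidt list into
the other lists of length $11$, column by column. They also turn Reifegerste's
list into that of Knuth-Rotem, since $\st{des.i}=\st{des}$ on $\sym(132)$. As
$\STAT$ is closed under trivial bijections, independence and maximality are
carried along too. Five bijections remain. In each case $\sigma$ denotes the
image.

\subsection{Simion-Schmidt's bijection}
The profile is kept, and with it both $x$ and $y$. The first five rows of
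Lemma~\ref{dictionary} give nine pairs, since $\st{lmax}=\st{m-head}$ on
$\sym(132)$. The other two statistics also depend only on the profile: comp.r
counts the $t$ with $m_t=n+1-t$, and rank counts the $t$ with $m_t>t$.

\subsection{Reifegerste's bijection}
By Lemma~\ref{321}, the letters of $\pi^r$ that are not left-to-right minima
have positions $n+1-e$ and values $\pi_e$, where $e$ runs over the excedances
of $\pi$. So~\eqref{eq:reif} says that $x(\sigma)$ and $y(\sigma)$ are
$x(\pi^r)$ and $y(\pi^r)$ read backwards, with $0$ and $1$ exchanged. This
operation keeps $V$, sends $N$ to $n+1-N$, and exchanges $A_1$ with $Z_0$ and
$A_0$ with $Z_1$. Lemma~\ref{dictionary} gives all nine pairs.

\subsection{West's bijection}
In a $123$-avoiding permutation, a site is active when the letters to its left
decrease. In a $132$-avoiding one, it is active when they exceed all letters to
its right. The numbers of active sites are thus $\st{ldr}+1$ and
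$\st{comp.r}+1=\st{rmax}+1$. Hence, for every $k$,
\[
  \ell_k:=\st{ldr}(\rho|_k)=\st{rmax}(\sigma|_k).
\]
In particular, $\st{ldr}\simeq\st{rmax}$. Let $k\geq2$. On both sides,
$\ell_k=\ell_{k-1}+1$ exactly when $k$ is inserted at the front, that is, when
$k$ is a left-to-right minimum. So $y(\rho)=y(\sigma)$, and
Lemma~\ref{dictionary} gives five more pairs. (The row $N$ gives
$\st{exc.r}=n-\st{lmin}\simeq n-\st{lmin}=\st{asc}$.)

Finally, $\ell_k=1$ exactly when $k$ is second in $\rho|_k$, and exactly when
it is last in $\sigma|_k$. In that case inserting $k$ raises both slmax.c and
comp by one. Otherwise both become $1$. Indeed, $\rho|_k$ then begins with a
descent, and if $\sigma|_k$ had $\st{comp}>1$, then its first letter, $k$ and
the letter after $k$ would form a $132$. So $\st{slmax.c}\simeq\st{comp}$.

\subsection{Knuth's bijection}
Here $f(\sigma)=q\overline p$. Let $k$ be the number of bumps.

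$\bullet\ \st{lir}\simeq\st{lmax}$ and $\st{lir.i}\simeq\st{rmin}$:
By~\eqref{eq:132}, $\st{lmax}(\sigma)$ and $\st{rmin}(\sigma)$ are the lengths
of the first run of $u$'s and the last run of $d$'s in $f(\sigma)$. These are
the lengths of the initial runs of $u$'s in $q$ and in $p$. The first bump
occurs at the first descent of $\pi$, and the smallest bumped letter is the
least $j+1$ standing to the left of $j$. So the two lengths are $\st{lir}(\pi)$
and $\st{lir.i}(\pi)$.

$\bullet\ \st{lis}\simeq\st{n-rank}$: Schensted's theorem~\cite{Sch} says that
the final length $n-k$ of the row is $\st{lis}(\pi)$. The step $d_t$ has place
$t+n+1-m_t$ in $f(\sigma)$, so it lies in $q$ exactly when $m_t>t$. Hence
$\st{rank}(\sigma)=k$.

$\bullet\ \st{exc}\simeq\st{exc}$ and $\st{fix}\simeq\st{fix}$: By
Lemma~\ref{321}, the $k$ bumped letters have $\pi_t>t$ and the $k$ bumping
letters have $\pi_t<t$. Call the other $n-2k$ letters \emph{free}. They
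increase, because a free letter stays in the row and a smaller letter arriving
later would bump.

By Lemma~\ref{standard}, the $k$ matched pairs inside $q$ give letters with
$\sigma_t>t$, and the $k$ pairs inside $\overline p$ give letters with
$\sigma_t<t$. Let $q_h$ and $p_h$ be the places of the $h$-th unmatched $u$ in
$q$ and in $p$. The remaining pairs join the steps $q_h$ and $2n+1-p_h$, and
give letters with $2(\sigma_t-t)=p_h-q_h$. So it suffices to show that, if
$\pi_t=v$ is the $h$-th free letter, then $p_h-q_h$ has the sign of $v-t$.

The height of $q$ after $j$ steps is the number of free letters in positions at
most $j$, plus the number of bumps having exactly one of their two letters in
such a position. Now $q_h$ is the time from which this height stays at least
$h$. Hence $q_h\leq t$, with equality if no bump has one letter on each side of
position $t$. Counting by value instead, $p_h\leq v$, with equality if no bump
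has one letter below $v$ and one above.

Suppose $v\leq t$, so that $v$ is a right-to-left minimum. If a letter $b$
after $v$ bumped a letter $a$ before $v$, then $v<b<a$, and $v$ would have
bumped on arrival. So $q_h=t$. Suppose $v\geq t$, so that $v$ is a
left-to-right maximum. If $b$ bumped $a$ with $b<v<a$, then $a$, and hence $b$,
would come after $v$. But then $v$ would be in the row, and $b$ could not bump
$a$. So $p_h=v$. Together with $q_h\leq t$ and $p_h\leq v$, this gives the
required sign in each of the cases $v<t$, $v=t$ and $v>t$.

\subsection{Elizalde-Deutsch's bijection}\label{sec:ED}
By Lemma~\ref{321}, a fixed point of $\pi$ has only smaller letters before it.
So the fixed points correspond to the \emph{hills} of $L(\pi)$, the factors
$ud$ that start on the axis. By Lemma~\ref{standard}, the fixed points of
$\sigma$ correspond to the $a\leq n$ for which steps $a$ and $2n+1-a$ of
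$P=\overline{f(\sigma)}$ are matched. The height of $\Psi(P)$ at any time is
the number of steps read whose partners are unread. It is zero both before and
after reading steps $a$ and $2n+1-a$ exactly when these two steps are matched.
So such $a$ correspond to the hills of $\Psi(P)=L(\pi)$.

\section{Proof of Theorem~\ref{main}: independence and maximality}
\label{sec:max}

Call two statistics $s$ and $t$ \emph{similar} on a class if $s-t$ or $s+t-n$
is constant on it. We work with the bottom rows of the five lists, which are
statistics on $\sym(132)$.

\subsection{Independence}
By~\eqref{eq:132}, each of the bottom rows of Simion-Schmidt, Reifegerste and
West consists, up to similarity, of distinct members of
\begin{center}
  des, rank, rmax, comp, valley, ldr, lir, rdr, rmin,\\
  valley.i, ldr.i, lir.i, zeil, lmax.
\end{center}
Suppose that a combination $\sum\lambda_ss$ of these is an affine function of
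$n$. Composing with $i$ gives another such combination. So whenever we show
$\lambda_s=0$, we also get $\lambda_{s.i}=0$.

Take $k\geq2$ copies of $12$ followed by $b$ single letters, each piece lying
above the next (for $k=b=2$ this is $563421$). Append a new largest letter.
Then rmax drops from $k+b$ to $1$, rdr drops from $b+1$ to $1$, and valley
rises by one exactly when $b>0$. The other changes do not depend on $k$ or $b$.
Varying $k$ and then $b$ eliminates rmax, rdr and valley, and hence zeil and
valley.i.

Prepending a new largest letter to any $\sigma$ resets lir, lmax and comp to
$1$, and changes each other remaining statistic by at most $1$. So
$\lambda_{\st{lir}}\st{lir}+\lambda_{\st{lmax}}\st{lmax}
+\lambda_{\st{comp}}\st{comp}$ is bounded. The permutations $3245\dots n1$,
$23\dots n1$ and $12\dots n$ eliminate lmax, lir and comp in turn, and hence
rmin and lir.i. Comparing $213$ with $231$, $321$ and $123$ now eliminates ldr
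(and ldr.i), des and rank in turn.

For Knuth's list, comparing $4321$ with $3421$ and $4312$ eliminates lmax and
rmin. Then comparing $312$ with $213$, $231$ and $123$ eliminates fix, exc and
rank. This also covers the list of Elizalde-Deutsch.

\subsection{Maximality}
Compose Simion-Schmidt and West with $r$, so that all five bijections $\psi$ go
from $\sym(321)$ to $\sym(132)$. Let $s\simeq t$ with $s,t\in\STAT$. We must
show that $t$ lies in the span of $1$, $n$ and the bottom row. We first compare
distributions at $n=4$, which does not involve $\psi$, and then evaluate $\psi$
at three permutations.

Every member of $\STAT$ is similar to one of the twelve statistics in
Table~\ref{dist}, composed with a trivial bijection. The class $\sym(321)$ is
invariant under the group $H$ generated by $i$ and $r\circ c$, and $\sym(132)$
is invariant under $i$. So the six columns of the table cover all of $\STAT$ on
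both classes. Each entry is a count over one of the following two sets.
\begin{center}\small
\begin{tabular}{ll}
$321$:&1234 1243 1324 1342 1423 2134 2143 2314 2341 2413 3124 3142 3412 4123\\
$132$:&1234 2134 2314 2341 3124 3214 3241 3412 3421 4123 4213 4231 4312 4321
\end{tabular}
\end{center}

\begin{table}[ht]\small
\begin{tabular}{l|ll|llll}
 &\multicolumn{2}{c|}{avoiding $321$}&\multicolumn{4}{c}{avoiding $132$}\\
$s$&$s$&$s.r$&$s$&$s.r$&$s.c$&$s.r.c$\\\hline
des  &1,11,2       &2,11,1     &\B{1,6,6,1}  &\B{1,6,6,1}&\B{1,6,6,1}&\B{1,6,6,1}\\
exc  &\B{1,6,6,1}  &5,9        &\B{1,6,6,1}  &1,10,3     &1,5,7,1    &\B{1,6,6,1}\\
lir  &\B{5,5,3,1}  &9,5        &\B{9,3,1,1}  &\B{9,3,1,1}&\B{5,5,3,1}&\B{5,5,3,1}\\
comp &\B{5,5,3,1}  &11,3       &\B{9,3,1,1}  &\B{5,5,3,1}&\B{5,5,3,1}&\B{9,3,1,1}\\
lmin &5,9          &\B{1,6,6,1}&\B{1,6,6,1}  &\B{5,5,3,1}&\B{5,5,3,1}&\B{5,5,3,1}\\
head &\B{5,5,3,1}  &\B{1,3,5,5}&\B{1,3,5,5}  &5,2,2,5    &\B{5,5,3,1}&5,2,2,5\\
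peak &\B{4,10}     &\B{4,10}   &8,6          &8,6        &\B{4,10}   &\B{4,10}\\
lis  &\B{4,9,1}    &1,13       &1,7,5,1      &\B{1,6,6,1}&\B{1,6,6,1}&1,7,5,1\\
rank &5,8,1        &\B{1,9,4}  &\B{1,9,4}    &5,7,2      &5,7,2      &5,5,4\\
cyc  &\B{4,6,3,1}  &4,7,3      &\B{4,6,3,1}  &2,6,5,1    &2,6,5,1    &\B{4,6,3,1}\\
fix  &\B{6,4,3,0,1}&7,4,3      &\B{6,4,3,0,1}&4,4,5,0,1  &4,4,5,0,1  &\B{6,4,3,0,1}\\
slmax&\B{9,3,1,1}  &5,3,1,5    &5,2,2,5      &5,2,2,5    &\B{9,3,1,1}&9,0,0,5
\end{tabular}
\medskip
\caption{Frequencies at $n=4$, from the least value to the greatest. Bold
  entries occur on both sides, up to reversal.}\label{dist}
\end{table}

Similar statistics have the same sequence of frequencies, up to reversal. So
$s$ and $t$ belong to bold entries of the same kind, and there are seven kinds.
By~\eqref{eq:132}, after replacing $t$ by a similar statistic we may assume
that it is one of the eighteen in Table~\ref{tests}. On $\sym(321)$ we have
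$\st{lmin.r}=\st{n-exc}$, $\st{head.r}=\st{m-head.r.c}$ and
$\st{peak.r}=\st{peak}$. Hence $t\circ\psi$ is similar to one of the
\emph{candidates} in the same box of Table~\ref{tests}, composed with an
element of $H$. The distribution at $n=4$ determines the sign and the constant
in this similarity, except that the symmetric sequence $1,6,6,1$ allows both
signs. The candidates are normalized accordingly. So $t\circ\psi$ \emph{equals}
a candidate composed with an element of $H$.

The permutations $1234$, $2143$ and $3412$ are fixed by $H$. Therefore the
three values of $t$ on their images must be the three values of a candidate.

\begin{table}[ht]\small
\begin{tabular}{ll|l|ccccc}
 &&&Simion-&Reife-&West&Knuth&Elizalde-\\
 &&&Schmidt&gerste&&&Deutsch\\\hline
 \multicolumn{3}{r|}{$\psi(1234)$}&4321&1234&4321&1234&1234\\
 \multicolumn{3}{r|}{$\psi(2143)$}&3412&4231&3124&4321&4321\\
 \multicolumn{3}{r|}{$\psi(3412)$}&2134&3214&2341&3412&4123\\\hline
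 \multicolumn{2}{l|}{candidates}&$t$\\\hline
 exc           &022&des     &\B{311}&\B{022}&\B{311}&031    &031\\
 $n-1-\st{exc}$&311&exc     &221    &011    &213    &\B{022}&021\\
               &   &exc.i   &221    &011    &221    &\B{022}&023\\\hline
 lir           &412&ldr     &\B{412}&\B{123}&421$^*$&141    &142\\
 head          &123&ldr.i   &\B{412}&\B{123}&\B{412}&141    &141\\
 comp          &421&rmin    &\B{123}&\B{412}&131    &\B{412}&413\\
               &   &lmax    &\B{123}&\B{412}&\B{123}&\B{412}&411\\
               &   &rmax    &\B{421}&131    &\B{412}&142    &142\\\hline
 peak          &011&valley  &\B{011}&\B{011}&010    &001    &001\\
               &   &valley.i&\B{011}&\B{011}&\B{011}&001    &000\\\hline
 n-lis         &022&rank    &\B{221}&011    &211    &\B{022}&021\\
 rank.r        &221&        &       &       &       &       &\\\hline
 cyc           &422&cyc     &223    &433    &221    &422$^*$&421\\\hline
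 fix           &400&fix     &002    &422    &010    &\B{400}&\B{400}\\\hline
 slmax         &121&lir     &\B{121}&411    &113    &412    &411\\
               &   &lir.i   &\B{121}&411    &\B{121}&412    &413\\
               &   &rdr     &411    &\B{121}&412    &141    &141\\
               &   &zeil    &411    &\B{121}&411    &141    &142\\
               &   &comp    &113    &412    &\B{121}&411    &411
\end{tabular}
\medskip
\caption{Values of the candidates on $1234$, $2143$, $3412$, and of $t$ on the
  images. Entries that match a candidate in their box are bold or
  starred.}\label{tests}
\end{table}

Each bold entry of Table~\ref{tests} belongs to a statistic similar to one in
the bottom row for $\psi$. The one exception is exc.i for Knuth's bijection,
and $\st{exc.i}=n-\st{exc}-\st{fix}$ is in the span as well.

Two starred entries remain. Their candidates, comp and cyc, are invariant under
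$H$, so one counterexample rules out each. The map $\textup{West}\circ r$ sends
$31524$, which has $\st{comp}=1$, to $42351$, which has $\st{ldr}=2$. For
$\pi=2461735$, which has three cycles, we get $q=uuududd$ and $p=udududu$.
Knuth's bijection thus sends it to $5467321$, which has one cycle. This
completes the proof of Theorem~\ref{main}.\qed

\medskip

The number attached to a bijection in Theorem~\ref{main} is therefore the
dimension, modulo $1$ and $n$, of the span of all statistics that it carries
from $\STAT$ into $\STAT$. This dimension does not change when the bijection is
inverted or composed with trivial bijections. So bijections with different
numbers satisfy no relation of the kind in Theorem~\ref{relations}.

\end{document}
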